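# Displayed Type Theory without Infinite Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolomatskaia and Shulman proved that every model of dependent type theory with countable Reedy limits is the discrete mode of a model of Displayed Type Theory (dTT). We replace this infinitary hypothesis by an elementary one: only internally given towers need limits. For extensional models with a type of natural numbers, the new hypothesis is necessary as well as sufficient, and it always holds when that type is small. It follows that dTT is conservative over extensional type theory. We also prove the conjecture that dTT has realizability models in which $\mathsf{SST}$ classifies uniform semi-simplicial types. These results come from a constructive and relative form of the model theorem, which also gives canonicity for a finitary extension of dTT.

## 1 Introduction

**Displayed type theory.** The theory dTT of [KS] has a discrete mode, a simplicial mode, and modalities $\lozenge\dashv\triangle\dashv\square$ between them. At the simplicial mode, an operation called *display* sends a type $A$ to a family $A^d$ over it. Displayed coinductive types, whose destructors may land in their own display, then provide a type $\mathsf{SST}$ of semi-simplicial types.

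The main theorem of [KS] starts from a category with families having $\Pi$-types, universes and *$\omega$-limits*. It makes this the discrete mode of a model of dTT, omitting the type former $\triangle$, in which $\lozenge\mathsf{SST}$ classifies Reedy fibrant semi-simplicial types.

The $\omega$-limit rule has infinitely many premises. It gives the limit of the constant tower on $\mathsf{Nat}$ a closed term for every sequence of numerals, which excludes syntactic models and the usual realizability models. In [KS, §5] it is conjectured that realizability models of dTT nevertheless exist, with $\mathsf{SST}$ classifying 'uniform' semi-simplicial types.

**Uniform limits.** We ask only for limits of towers indexed by the natural numbers of an ambient extensional type theory. At each universe level this amounts to finitely many terms and equations. We prove the following.

1. Every model with such *uniform $\omega$-limits* is the discrete mode of a model of dTT, in which $\lozenge\mathsf{SST}$ classifies uniform semi-simplicial types. Given unit types, $\triangle$ is included (Theorem 4.2).
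2. A contextual extensional model with a type $\mathsf{Nat}$ is the discrete mode of a model of dTT *if and only if* its universes are closed under $\mathsf{Nat}$-indexed products (Theorem 4.3). Thus no hypothesis on limits is needed when $\mathsf{Nat}$ is small, and some hypothesis is needed in general.
3. The univalent model in cubical assemblies has uniform $\omega$-limits but lacks $\omega$-limits. This proves the realizability conjecture (Theorem 4.6).

**Relative limits.** Behind these results is a lifting theorem: the structure needed to model dTT lifts along any morphism of models that has *relative* $\omega$-limits (Theorem 3.2). Over the terminal model, this is the theorem of [KS]. Its proof is constructive, and carrying it out inside another model gives the results above.

Applied over the initial model, the lifting theorem gives canonicity (Theorem 5.1). Canonicity is conjectured in [KS, §3.1.2] for a possibly modified presentation of dTT. Our presentation, dTT⁺, has a computing diamond and a global décalage operation. We do not prove normalization.

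**Related work.** From [KS] we take the description of display as a map into the Sierpinski model, the tower approximating a displayed coinductive type, and the treatment of flat contexts. The Sierpinski model is studied in [Shu, KL]. Moeneclaey [Moe] discovered that semi-cubical models are cofree parametric models. We use a relative and modal version of this idea, built by the dual of a construction of Kelly [Kel].

Uniform limits are essentially the axiom of two-level type theory that towers of fibrations have fibrant limits [ACKS]. Under uniqueness of identity proofs, semi-simplicial types themselves have been constructed internally; see [HR, Alt]. Our task is to internalise a whole model, with its universes, modalities and strict rules for display.

**Outline of the paper.** Section 2 isolates an algebraic structure that suffices to model dTT. Section 3 proves the lifting theorem. Section 4 treats elementary models, and Section 5 proves canonicity. The passage from our structure to the modal syntax is checked in Appendix A. Section numbers of [KS] refer to its first arXiv version.

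## 2 Display Structures

### 2.1 Models

A *model* is a category with families with levels $\ell\in\mathbb N$, $\Pi$-types and universes, as in [KS, §4.1]. The $\Pi$-types satisfy $\beta$ and $\eta$. The type $U_\ell$ has level $\ell+1$, and its terms correspond bijectively to the types of level $\ell$; we suppress this bijection.

Morphisms of models are strict. All operations are required to be stable under substitution, and all bijections come with their inverses. We use named variables and omit weakenings.

Throughout Sections 2 and 3 we may also fix any of the following optional type formers:

- $\Sigma$-types, with $\eta$;
- unit types $\mathbf 1$ at every level, with $\eta$;
- in the presence of unit types, $\mathsf{Nat}$ at level $0$.

**Definition 2.1.** A *modal model* $(M,C)$ is a morphism of models $\lozenge:M\to C$ with the following structure. Here $\Gamma\in M$, and $A$ is a type of $C$ over $\lozenge\Gamma$.

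- **(M1)** A functor $\Delta:C\to M$ preserving the chosen terminal object, such that $\lozenge\Delta=1$ and $\lozenge:M(\Gamma,\Delta\Theta)\to C(\lozenge\Gamma,\Theta)$ is bijective.
- **(M2)** A projection $(\Gamma,x:^\triangle A)\to\Gamma$, sent by $\lozenge$ to $\lozenge\Gamma.A\to\lozenge\Gamma$. Through the projection and $\lozenge$, maps $\Theta\to(\Gamma,x:^\triangle A)$ correspond bijectively to pairs of $\sigma:\Theta\to\Gamma$ and a term of $A[\lozenge\sigma]$.
- **(M3)** For $B$ over $(\Gamma,x:^\triangle A)$, a type $\Pi(x:^\triangle A).B$ at the maximum of the two levels, with a bijection $\lambda$ from the terms of $B$ to its terms. These are sent by $\lozenge$ to the ordinary $\Pi$ and $\lambda$.
- **(M4)** If unit types are present, a type $\triangle A$ over $\Gamma$ with $\lozenge\triangle A=A$, on whose terms $\lozenge$ is bijective. If $\mathsf{Nat}$ is present, we require $\mathsf{Nat}=\triangle\mathsf{Nat}$.

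We call $C$ the *discrete part*, and often write just $M$ for $(M,C)$. Limits of modal models are computed sort by sort. Every model $C$ gives a trivial modal model $(C,C)$, and $\lozenge$ is a morphism $(M,C)\to(C,C)$.

A *telescope* is a finite list of entries $x:A$ or $x:^\triangle A$, with a bound on their levels. Products over a telescope are iterated products.

### 2.2 The Sierpinski model

For a model $M$, let $TM$ be the following model [Shu, KL]. Its contexts are the maps $\rho:\Gamma_1\to\Gamma_0$ of $M$, and its substitutions are commutative squares. A type is a pair of types, $A_0$ over $\Gamma_0$ and $A_1$ over $\Gamma_1.A_0[\rho]$, of the same level. A term is a pair $t_0:A_0$ and $t_1:A_1(t_0[\rho])$. The extended context is $\Gamma_1.A_0[\rho].A_1\to\Gamma_0.A_0$.

The first component of each type former is the one in $M$. The second components are
$$
\begin{aligned}
(\Pi(x:A).B)_1(f)&=\Pi(x:A_0)(x':A_1(x)).\,B_1(x,x',f\,x),\\
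(U_\ell)_1(X)&=X\to U_\ell,\\
(\Sigma(x:A).B)_1(x,y)&=\Sigma(x':A_1(x)).\,B_1(x,x',y),\\
\mathbf 1_1(x)&=\mathbf 1,\qquad \mathsf{Nat}_1(n)=\mathbf 1.
\end{aligned}
$$
For $\Pi$, $U$, $\Sigma$ and $\mathbf 1$, the bijection describing terms comes from applying those of $M$ to the two components in turn. The eliminator of $\mathsf{Nat}$ with methods $(z_0,z_1)$ and $(s_0,s_1)$ is $(r_0,r_1)$. Here $r_0$ is the eliminator of $M$, and $r_1$ is defined in $M$ by $r_1(0)=z_1$ and $r_1(n+1)=s_1(n,\star,r_0(n),r_1(n))$.

Taking first components gives a morphism $p:TM\to M$. If $(M,C)$ is modal, so is $(TM,C)$, with structure map $\lozenge p$. The new $\Delta\Theta$ is the identity of the old one. The modal extension of $\rho$ is
$$(\Gamma_1,x:^\triangle A[\lozenge\rho])\to(\Gamma_0,x:^\triangle A).$$
In a square with this target, the term of $A$ upstairs is determined by the one downstairs, which gives (M2). For (M3) and (M4) we put
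$$(\Pi(x:^\triangle A).B)_1(f)=\Pi(x:^\triangle A).\,B_1(x,f\,x),\qquad(\triangle A)_1(a)=\mathbf 1.$$

These formulas are preserved by morphisms. Hence $T$ is an endofunctor of modal models, and $p:T\to1$ is natural. Each sort of $TM$ is a finite limit of sorts of $M$, so $T$ preserves limits.

### 2.3 Display and displayed coinductive types

Let $S$ be a modal model, and let $d:S\to TS$ be a morphism with $pd=1$. We write
$$d\Gamma=(\rho_\Gamma:D\Gamma\to\Gamma),\qquad dA=(A,A^d),\qquad dt=(t,t^d).$$
Then $D$ is a functor, $\rho$ is natural, and display computes on type formers by the formulas above. Leaving substitution along $\rho$ implicit, we also have
$$
\begin{gathered}
D(\Gamma,x:A)=(D\Gamma,x:A,x':A^d(x)),\qquad D(\Gamma,x:^\triangle A)=(D\Gamma,x:^\triangle A),\\
x^d=x',\qquad (A[\sigma])^d=A^d[D\sigma],\qquad(t[\sigma])^d=t^d[D\sigma],\\
D\Delta=\Delta,\qquad\rho_{\Delta\Theta}=1.
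\end{gathered}\tag{2.2}
$$

The data of [KS, §3.3] now take the following form. A *signature* over $\Gamma\in C$ consists of:

- a telescope $\Phi$ over $\Delta\Gamma$, for which we write $P=\Delta\Gamma.\Phi$;
- a type $A$ over $P$ and a telescope $B$ over $P.A$;
- a map $s:P.A.B\to DP$ such that $\rho s$ is the projection.

A *coalgebra* for it is an extension $Y$ of $\Delta\Gamma$ by a telescope, with a map $(\varphi,h):Y\to P.A$ over $\Delta\Gamma$ and a map $\tau:Y.B\to DY$. These must satisfy
$$\rho(\tau(y,b))=y,\qquad D\varphi(\tau(y,b))=s(\varphi y,hy,b).$$
A *morphism* of coalgebras is a map $k:Y'\to Y$ over $P.A$ with $Dk(\tau'(y,b))=\tau(ky,b)$.

**Definition 2.3.** A *display structure* is a modal model $(S,C)$ with the following data.

- **(D1)** A morphism $d:S\to TS$ with $pd=1$.
- **(D2)** For $A$ over $\Delta\Gamma$, a type $\square A$ over $\Gamma$ of the same level, and a bijection $\blacksquare:\mathrm{Tm}_C(\Gamma,\square A)\cong\mathrm{Tm}_S(\Delta\Gamma,A)$.
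- **(D3)** For each signature, a type $W$ over $P$, at the maximum of the levels of $A$ and $B$, with terms
$$\mathsf{head}(w):A(\varphi),\qquad\mathsf{tail}(w,b):W^d(s(\varphi,\mathsf{head}(w),b),w)$$
for $\varphi:P$ and $w:W(\varphi)$. For each coalgebra, a term $\mathsf{corec}(y):W(\varphi y)$ with
$$\mathsf{head}(\mathsf{corec}(y))=hy,\qquad\mathsf{tail}(\mathsf{corec}(y),b)=\mathsf{corec}^d(\tau(y,b)).$$

The data in (D2) and (D3) must be stable under substitution in $\Gamma$.

The destructors make $P.W$ a coalgebra, with $\tau(\varphi,w,b)=(s(\varphi,\mathsf{head}(w),b),w,\mathsf{tail}(w,b))$. The two equations then say that $(\varphi,\mathsf{corec})$ is a coalgebra morphism. As in [KS], no uniqueness rule is imposed.

Display structures are the models of a finitary essentially algebraic theory, with one instance of (D3) for each shape of the telescopes involved. We call this theory **dTT⁺**.

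By a *model of dTT* we mean a dTT modal model with telescopes and complete display respecting $\Pi$-types and universes [KS, §4.4]. We also require modal $\Pi$-types, displayed coinductive types, and the dependent right adjoint $\triangle$. When unit types are absent we omit $\triangle$, as [KS] does.

**Proposition 2.4.** *Every display structure $(S,C)$ determines a model of dTT whose discrete mode is $C$.*

The proof is in Appendix A.

## 3 The Relative Simplicial Model

### 3.1 Relative $\omega$-limits

A *tower* $X$ of level $\ell$ over $\Gamma$ is a sequence of types $X^n$ over $\Gamma.X^0.\cdots.X^{n-1}$, each of level at most $\ell$. A *section* of it is a sequence of terms $a^n:X^n(a^0,\dots,a^{n-1})$.

**Definition 3.1.** A morphism of models $q:M'\to M$ *has $\omega$-limits* if it is equipped with the following operation. Its inputs are a tower $X$ of level $\ell$ over $\Gamma\in M'$, a type $\bar L$ of level $\ell$ over $q\Gamma$, and a section $\kappa$ of $qX$ over $q\Gamma.\bar L$. Its outputs are a type $L=\lim(X,\bar L,\kappa)$ of level $\ell$ over $\Gamma$, and a section $\mathsf{res}$ of $X$ over $\Gamma.L$.

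We require $qL=\bar L$ and $q(\mathsf{res})=\kappa$. We also require $u\mapsto(qu,\mathsf{res}(u))$ to be a bijection
$$\mathrm{Tm}(\Gamma,L)\cong\{(\bar u,a)\mid\bar u\in\mathrm{Tm}(q\Gamma,\bar L),\ a\text{ a section of }X,\ qa=\kappa(\bar u)\}.$$

When $M$ is terminal, this says that $M'$ has $\omega$-limits in the sense of [KS, §4.1.9].

**Theorem 3.2.** *Let $(S,C)$ be a display structure, and let $q:C'\to C$ be a morphism of models with $\omega$-limits. Then $C'$ is the discrete part of a display structure $(S',C')$, and $q$ extends to a morphism of display structures $(S',C')\to(S,C)$.*

The proof occupies §§3.2–3.4. It rests on two closure properties.

**Lemma 3.3.** *If $q:M'\to M$ has $\omega$-limits, then so do $Tq$ and every pullback of $q$. These structures are preserved by the projections to $M'$, and are functorial in limit-preserving morphisms over $M$.*

*Proof.* For the pullback along $g:N\to M$, pair the given type $\bar L$ of $N$ with $\lim(X,g\bar L,g\kappa)$.

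For $Tq$, let $(X_0,X_1)$ be a tower over $\Gamma_1\to\Gamma_0$. Put $L_0=\lim(X_0,\bar L_0,\kappa_0)$. Over $(\Gamma_1,u:L_0)$, the types
$$X_1^n\big(\mathsf{res}^0u,\,y^0,\dots,\mathsf{res}^{n-1}u,\,y^{n-1},\,\mathsf{res}^nu\big)$$
form a tower in the variables $y^0,y^1,\dots$. Since $q(\mathsf{res})=\kappa_0$, the sequence $\kappa_1$ is a section of the image of this tower. Let $L_1$ be its limit relative to $\bar L_1$ and $\kappa_1$.

A section of $(X_0,X_1)$ is a section $a_0$ of $X_0$, together with a section of the displayed tower with $a_0$ in place of $\mathsf{res}(u)$. The required bijection is therefore the one for $L_0$ followed by the one for $L_1$. The remaining claims follow from the formulas. ◁

### 3.2 The tower of models

Let $\mathcal K$ be the category of modal models $M$ over $S$ for which $M\to S$ has $\omega$-limits. Its morphisms preserve $\lim$ and $\mathsf{res}$, and therefore also the inverse of the bijection in Definition 3.1. It follows that $\mathcal K$ has equalisers and sequential limits, computed sort by sort. Its terminal object is $S$.

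Using $d:S\to TS$, define
$$FM=TM\times_{TS}S.$$
By Lemma 3.3, $F$ is an endofunctor of $\mathcal K$. Since $pd=1$, we have a natural transformation $p:F\to1$. The functor $F$ preserves sequential limits and leaves discrete parts unchanged.

We construct objects $S_n$ of $\mathcal K$, with maps $d_{n+1}:S_{n+1}\to FS_n$ and $\pi_{n+1}=p\,d_{n+1}$. Put
$$S_0=S,\qquad S_1=S\times_CC',$$
where $C$ and $C'$ are regarded as trivial modal models. By Lemma 3.3, $S_1$ lies in $\mathcal K$. The map $d_1$ is unique, because $FS_0$ is terminal. For $n\ge1$, let $d_{n+1}$ be the equaliser of
$$F\pi_n,\ d_np\ :\ FS_n\rightrightarrows FS_{n-1}.$$

Let $S'$ be the limit of the $S_n$ along the $\pi_n$. Its discrete part is $C'$, and we again write $q$ for its projection to $S$. The equations $F\pi_n\circ d_{n+1}=d_n\pi_{n+1}$ give a morphism
$$S'\to\lim_nFS_n\cong FS'$$
in $\mathcal K$, and this is a section of $p$. Composing with $FS'\to TS'$ gives (D1) for $S'$, and $q$ commutes with $d$.

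Because this morphism lies in $\mathcal K$, display preserves limits. By the proof of Lemma 3.3, this has the following meaning.

**Lemma 3.4.** *Let $L=\lim(X,\bar L,\kappa)$ over $\Gamma$ in $S'$. In any context, let $\gamma:D\Gamma$ and $u:L(\rho\gamma)$. Then terms $u':L^d(\gamma,u)$ correspond bijectively to pairs of a term $\bar u':\bar L^d(q\gamma,qu)$ and a sequence*
$$y^n:(X^n)^d\big(\gamma,\mathsf{res}^0u,y^0,\dots,\mathsf{res}^{n-1}u,y^{n-1},\mathsf{res}^nu\big)$$
*with $qy^n=(\kappa^n)^d(q\gamma,qu,\bar u')$. The correspondence is $\bar u'=qu'$ and $y^n=(\mathsf{res}^n)^d(\gamma,u,u')$.* ◁

We also need the underlying category of $S'$. Let $\mathrm sC$ be the category of augmented semi-simplicial objects in $C$, indexed from $0$. An object thus has faces $\partial_i:E_n\to E_{n-1}$ for $i<n$, with $\partial_i\partial_j=\partial_{j-1}\partial_i$ for $i<j$. By naturality of $\rho$, there is a functor $S\to\mathrm sC$ given by
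$$\Gamma\mapsto(\lozenge D^n\Gamma)_n,\qquad\partial_i=\lozenge D^i\rho_{D^{n-1-i}\Gamma}.$$
Likewise there is a functor $S'\to\mathrm sC'$.

**Lemma 3.5.** *The induced functor $S'\to S\times_{\mathrm sC}\mathrm sC'$ is an isomorphism of categories.*

*Proof.* Let $\mathrm s_nC$ be the category of truncated objects $E_0,\dots,E_{n-1}$. An object $E$ of $\mathrm s_{n+1}C$ determines an arrow $\mathrm{sh}(E)$ of $\mathrm s_nC$, with components $\partial_k:E_{k+1}\to E_k$. Its target is the truncation of $E$, and its source carries the remaining faces.

For $n\ge1$, the map $\mathrm{sh}$ identifies $\mathrm s_{n+1}C$ with the arrows $E'\to E$ of $\mathrm s_nC$ whose truncation is $\mathrm{sh}(E)$. Indeed, such an arrow adds to $E$ only an object $E_n=E'_{n-1}$ and its faces. The identities among $\partial_0,\dots,\partial_{n-2}$ are those of $E'$, and the identities involving $\partial_{n-1}$ express naturality of the arrow. The same description holds for morphisms.

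On underlying categories, $T$ forms the arrow category. So this description is the equaliser defining $S_{n+1}$. By induction, $S_n\cong S\times_{\mathrm s_nC}\mathrm s_nC'$, with $\pi_n$ acting by truncation and $d_n$ by $\mathrm{sh}$.

In the limit, $\lozenge$ is evaluation at $0$ and $d$ acts by $\mathrm{sh}$. Hence the resulting isomorphism is the stated functor. ◁

### 3.3 The box modality

For a binary string $b$, let $|b|$ be its number of ones. Write $c\prec b$ if $c$ is obtained from $b$ by changing at least one $1$ to $0$. Families indexed by strings are listed in numerical order, an ordering that [KS] attributes to Campion. Write $A^{(k)}$ and $t^{(k)}$ for $k$-fold displays.

**Lemma 3.6.** *Assume (D1), and let $A$ be a type over $\Delta\Gamma$. Then*
$$D^n(\Delta\Gamma.A)=\Big(\Delta\Gamma,\ \big(x_b:A^{(|b|)}((x_c)_{c\prec b})\big)_{b\in\{0,1\}^n}\Big).$$
*The face $D^i\rho$ retains the variables whose $(i+1)$-st digit from the right is $0$, and deletes that digit. If a term $t:A$ is regarded as a section of the projection, then $D^nt$ has components $x_b=t^{(|b|)}$.*

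*Proof.* We use induction on $n$. By (2.2), applying $D$ follows each $x_b$ by a new variable
$$x'_b:A^{(|b|+1)}\big((x_c,x'_c)_{c\prec b},\,x_b\big).$$
Rename $x_b$ and $x'_b$ as $x_{b0}$ and $x_{b1}$. The strings below $b1$ are $c0$ and $c1$ for $c\prec b$, followed by $b0$. This proves the first claim.

The map $\rho$ retains the $x_{b0}$, and $D$ replaces each component of a substitution by that component and its display. This proves the other two claims. ◁

Identifying variables of equal weight gives a tower $\widehat A$ over $\Gamma$:
$$\widehat A^n(a^0,\dots,a^{n-1})=\lozenge A^{(n)}\big((a^{|c|})_{c\prec1\cdots1}\big).$$
By Lemma 3.6, each term $t:A$ gives a section $\hat t=(\lozenge t^{(n)})_n$ of $\widehat A$.

Now let $A$ be a type of $S'$. By Lemma 3.5, a term of $A$ consists of a term $\bar t$ of $qA$, together with sections $(x_b)_{b\in\{0,1\}^n}$ of the projections $\lozenge D^n(\Delta\Gamma.A)\to\Gamma$. These sections must commute with faces and lie over the $\lozenge D^n\bar t$.

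Commuting with faces says that $x_b$ is unchanged by deleting a zero from $b$. Equivalently, $x_b$ depends only on $|b|$. Thus $t\mapsto(qt,\hat t)$ is a bijection
$$\mathrm{Tm}_{S'}(\Delta\Gamma,A)\cong\{(\bar t,a)\mid\bar t:qA,\ a\text{ a section of }\widehat A,\ qa=\hat{\bar t}\}.$$

Let $v$ be the variable of type $\square(qA)$, and define
$$\square A=\lim\big(\widehat A,\ \square(qA),\ \widehat{\blacksquare v}\big).$$
By Definition 3.1, and by (D2) for $S$, the terms of $\square A$ have the same description. Every step is stable under substitution in $\Gamma$. This gives (D2) for $S'$, preserved by $q$.

### 3.4 Displayed coinductive types

Fix a signature in any modal model satisfying (D1). Following [KS, §4.5.2], we define a tower $X$ over $P$. Write $P^n=P.X^0.\cdots.X^{n-1}$. We simultaneously define maps $t_n:P^{n+1}.B\to DP^n$ such that $\rho t_n$ is the projection:
$$
\begin{aligned}
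X^0&=A, & X^{n+1}(e,x)&=\Pi(b:B).\,(X^n)^d(t_n(e,x,b),x),\\
t_0&=s, & t_{n+1}(e,x,x',b)&=(t_n(e,x,b),\,x,\,x'\,b).
\end{aligned}
$$
Here $e:P^n$, $x:X^n(e)$ and $x':X^{n+1}(e,x)$. The tower has the level required of $W$, and
$$t_n(\varphi,x^0,\dots,x^n,b)=\big(s(\varphi,x^0,b),\,x^0,x^1b,\dots,x^{n-1},x^nb\big).\tag{3.7}$$

**Lemma 3.8.** *Each coalgebra $(Y,\varphi,h,\tau)$ determines a section of $X[\varphi]$, its* behaviour, *by*
$$a^0(y)=hy,\qquad a^{n+1}(y)=\lambda b.\,(a^n)^d(\tau(y,b)).$$
*Behaviours are preserved by substitution along coalgebra morphisms.*

*Proof.* Put $\varphi_n=(\varphi,a^0,\dots,a^{n-1})$. We show by induction that $a^n$ is well typed and that
$$D\varphi_n(\tau(y,b))=t_n(\varphi_{n+1}y,b).$$
For $n=0$ this is the coalgebra equation. If it holds for $n$, then $(a^n)^d(\tau(y,b))$ has type $(X^n)^d(t_n(\varphi_{n+1}y,b),a^n(y))$, so $a^{n+1}$ is well typed. Moreover
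$$D\varphi_{n+1}(\tau(y,b))=\big(t_n(\varphi_{n+1}y,b),\,a^n(y),\,a^{n+1}(y)\,b\big)=t_{n+1}(\varphi_{n+2}y,b).$$

For a coalgebra morphism $k$, we have $(a^n[k])^d(\tau'(y,b))=(a^n)^d(\tau(ky,b))$ by (2.2). The last claim follows by induction. ◁

Now take the signature in $S'$. Its image in $S$ has a coinductive type $\bar W$. Let $\kappa$ be the behaviour of the coalgebra $qP.\bar W$, and put
$$W=\lim(X,\bar W,\kappa),\qquad\mathsf{head}=\mathsf{res}^0.$$

To define $\mathsf{tail}(w,b)$, apply Lemma 3.4 with
$$\gamma=s(\varphi,\mathsf{head}(w),b),\quad u=w,\quad\bar u'=\overline{\mathsf{tail}}(qw,qb),\quad y^n=\mathsf{res}^{n+1}(w)\,b.$$
The $y^n$ have the required types by (3.7). The required equation for $qy^n$ is the definition of $\kappa^{n+1}$.

Given a coalgebra $Y$ in $S'$, let $a$ be its behaviour. Then $qa$ is the behaviour of $qY$. The corecursor $\overline{\mathsf{corec}}$ of $qY$ gives a coalgebra morphism, so Lemma 3.8 yields $qa=\kappa(\overline{\mathsf{corec}})$. Hence there is a unique term $\mathsf{corec}$ over $\overline{\mathsf{corec}}$ with $\mathsf{res}(\mathsf{corec})=a$. Its head is $a^0=h$.

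The terms $\mathsf{tail}(\mathsf{corec}(y),b)$ and $\mathsf{corec}^d(\tau(y,b))$ have the same type. They have the same image under $q$, by (D3) for $S$. Their $n$-th components in Lemma 3.4 are $a^{n+1}(y)\,b$ and $(a^n)^d(\tau(y,b))$, which agree by definition. So the two terms are equal.

The tower, the behaviours and the limits are all stable under substitution in $\Gamma$. The new operations lie over those of $S$ by construction. This gives (D3) and completes the proof of Theorem 3.2. ◁

### 3.5 Correctness of semi-simplicial types

The type $\mathsf{SST}_\ell$ has the signature with $\Phi$ empty, $A=U_\ell$, and $B(A_0)=(z:A_0)$. Write $\mathrm{Bd}_n$ for the boundary telescope
$$\big(x_b:A_{|b|-1}((x_c)_{0\ne c\prec b})\big)_b,$$
where $b$ ranges over the strings of length $n+1$ other than $0\cdots0$ and $1\cdots1$. These strings index the proper nonempty faces of the $n$-simplex. A *Reedy semi-simplicial type* is a sequence $A_n:\mathrm{Bd}_n\to U_\ell$.

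The next statement is proved in [KS, §4.5.5]. We give a direct proof, since we need it constructively.

**Proposition 3.9.** *If $(S,C)$ is terminal, the terms of $\lozenge\mathsf{SST}_\ell$ in $C'$ correspond naturally and bijectively to Reedy semi-simplicial types of level $\ell$.*

*Proof.* Here $\lozenge$ is the projection $S'\to S_1=C'$, so it preserves limits. It suffices to show that $X^n(A_0,\dots,A_{n-1})=\mathrm{Bd}_n\to U_\ell$. This is clear for $n=0$.

By (3.7), $t_n$ substitutes $A_{k+1}\,z$ for the displayed variable $A'_k$. The inductive hypothesis and the rules for display therefore give $X^{n+1}=\Theta\to U_\ell$, where $\Theta$ is
$$z:A_0,\quad\Big(x_b:A_{|b|-1}((x_c)_c),\ \ x'_b:A_{|b|}(z,(x_c,x'_c)_c,x_b)\Big)_b,\quad y:A_n((x_b)_b).$$
Rename $z,x_b,x'_b,y$ as $x_{0\cdots01},x_{b0},x_{b1},x_{1\cdots10}$. Then $\Theta=\mathrm{Bd}_{n+1}$. ◁

## 4 Elementary Models

### 4.1 Uniform limits

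An *extensional model* is a model with unit types, $\Sigma$-types, equality types with reflection, and a type $\mathsf{Nat}$ at some level, eliminating into all levels. We reason in the internal language of such a model $E$. Types are silently lifted to higher universes by multiplying with a unit type.

An *inner model* $V$ in $E$ consists of closed types $V_\ell$, families $\mathsf{El}$ over them, and closed terms
$$\pi:\Pi(A:V_\ell).\,(\mathsf{El}\,A\to V_{\ell'})\to V_{\max(\ell,\ell')},\qquad v_\ell:V_{\ell+1}.$$
These come with isomorphisms $\mathsf{El}(\pi AB)\cong\Pi(x:\mathsf{El}\,A).\mathsf{El}(Bx)$ and $\mathsf{El}\,v_\ell\cong V_\ell$. Optional type formers are specified in the same way, by codes and their rules.

An inner model presents a model $C(V)$. Its contexts are finite lists of types, its types of level $\ell$ are the terms of $V_\ell$, and its terms of type $A$ are the terms of $\mathsf{El}\,A$. This model is *contextual*: each context is uniquely an iterated extension of the empty one. Any model can be made contextual in this way without changing its types and terms over such extensions.

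By recursion on $n:\mathsf{Nat}$, we form in $E$ the type of telescopes $\Theta$ of length $n$ with entries in $V_0,\dots,V_\ell$, along with their types of elements $|\Theta|$. Let $\mathsf{Tow}_\ell$ be the type of sequences $(\Theta_n)_{n:\mathsf{Nat}}$ in which $\Theta_n$ has length $n$ and is extended by $\Theta_{n+1}$. Put
$$\mathsf{Sec}(\Theta)=\Sigma\big(x:\Pi n.\,|\Theta_n|\big).\ \Pi n.\ \mathsf{pr}(x_{n+1})=x_n.$$

**Definition 4.1.** The inner model $V$ has *uniform $\omega$-limits* if there are closed terms $\lim:\mathsf{Tow}_\ell\to V_\ell$ with isomorphisms $\mathsf{El}(\lim\Theta)\cong\mathsf{Sec}(\Theta)$.

For example, the types and terms of a model form an inner model in its presheaf category. There $\mathsf{Nat}$ is constant, and uniform $\omega$-limits are exactly the $\omega$-limits of [KS]. Other choices of $E$ can have far fewer towers and sections.

A *uniform semi-simplicial type* over $\Gamma\in C(V)$ is a single term of $E$ over $\Gamma$ giving a Reedy semi-simplicial type $(A_n)_{n:\mathsf{Nat}}$ with values in $V_\ell$.

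**Theorem 4.2.** *If $V$ has uniform $\omega$-limits, then $C(V)$ is the discrete mode of a model of dTT. In this model, the terms of $\lozenge\mathsf{SST}_\ell$ correspond naturally and bijectively to uniform semi-simplicial types of level $\ell$.*

*Proof.* *Step 1: Section 3 is constructive.* Restrict to levels at most $k$, so that $U_\ell$ is present for $\ell<k$. We claim that Section 3, over the terminal display structure, is then valid in the internal language of $E$.

Fix a universe containing $\mathsf{Nat}$ and the sorts of the given model. An object of $\mathcal K$ with sorts in this universe is specified by finitely many types, operations and equations. Such objects therefore form a type, and they are closed under $F$ and equalisers. So the tower of §3.2 is defined by an ordinary recursion on $\mathsf{Nat}$. The sorts of its limit are types of compatible sequences.

The remaining arguments use induction on $\mathsf{Nat}$ and the specified inverses of bijections. They use no choice, excluded middle or quotients. Condition (D3) is verified separately for each shape of telescope. This proves the claim.

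All the resulting operations are defined from the given ones and $\lim$. Hence the construction is functorial in limit-preserving morphisms, and it commutes with discarding the top level.

*Step 2: internal models.* Write $\mathcal U_j$ for the universes of $E$. Choose an increasing sequence $m_k$ bounding the levels of $\mathsf{El}$ over $V_0,\dots,V_k$. Define a model $\mathbf C_k$ inside $E$, with levels at most $k$, as follows:

- A context is a pair $(j,X)$ with $j\le m_k$ and $X:\mathcal U_j$. The empty context is $(0,\mathbf 1)$, and substitutions are functions.
- A type of level $\ell$ is a function $A:X\to V_\ell$, and a term is a section of $\mathsf{El}\circ A$.
- The extended context is $\Sigma(x:X).\mathsf{El}(Ax)$, paired with its level.

The type formers and $\omega$-limits of $\mathbf C_k$ are obtained pointwise from those of $V$. They are preserved by the inclusion $\mathbf C_k\to\mathbf C_{k+1}$.

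By Step 1, each $\mathbf C_k$ extends to an internal display structure, compatibly with these inclusions. Taking closed terms preserves finite limits, so it gives a chain of external display structures with increasing sets of levels. Each rule of dTT⁺ involves finitely many elements and levels. The colimit of the chain is therefore a display structure $(S^\sharp,C^\sharp)$ with all levels.

*Step 3: returning to $C(V)$.* Sending a list of types to its iterated $\Sigma$-type defines a strict morphism $q:C(V)\to C^\sharp$. Over each context, $q$ is bijective on types and on terms.

Such a morphism has $\omega$-limits: take $L$ and $\mathsf{res}$ to be the unique preimages of $\bar L$ and $\kappa$. Theorem 3.2, now applied externally, makes $C(V)$ the discrete part of a display structure. Proposition 2.4 gives the model of dTT.

Finally, $q$ preserves $\lozenge\mathsf{SST}_\ell$ and is bijective on its terms. Proposition 3.9, read inside $E$, identifies these terms as claimed. ◁

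### 4.2 Extensional models

For extensional models the hypothesis is exactly right. The converse below applies to arbitrary models of dTT, with no uniqueness rule for coinductive types.

**Theorem 4.3.** *For a contextual extensional model $E$, the following are equivalent.*

1. *$E$ is the discrete mode of a model of dTT.*
2. *For each $\ell$, in the context $Y_0:\mathsf{Nat}\to U_\ell$, the type $\Pi n.\,Y_0\,n$ is isomorphic to a type of level $\ell$.*
3. *The universes of $E$ have uniform $\omega$-limits.*

*In particular, all three hold if $\mathsf{Nat}$ has level $0$.*

*Proof.* Condition (2) makes both products in the definition of $\mathsf{Sec}$ small, which gives (3). For $V_\ell=U_\ell$ we have $C(V)\cong E$, so (3) implies (1) by Theorem 4.2.

Assume (1). We work at the simplicial mode, over discrete contexts followed by the lock of $\square$. The lock of $\triangle\square$ fixes such a context, and the corresponding key is the identity. So display is freely available.

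*A small coinductive type.* Let $j$ be the level of $\mathsf{Nat}$. Let $W$ be the displayed coinductive type with parameters
$$\varphi=(Z:U_j,\ f:Z\to Z,\ Y:Z\to U_\ell,\ z:Z),$$
with head type $Y z$, with $B$ empty, and with displayed parameters $\sigma$ given by
$$Z'=\lambda x.Z,\qquad f'=\lambda x\,x'.f x',\qquad Y'=\lambda x\,x'\,y.Yx',\qquad z'=fz.$$
The level of $W$ is $\ell$, since it does not depend on the levels of the parameters.

Extend the parameters by $g:\Pi(x:Z).Yx$. The head $gz$ and the displayed state $\tau=(\sigma,\ \lambda x\,x'.gx')$ satisfy the premises of the corecursor. We obtain a term $k(\varphi,g):W(\varphi)$.

*Reading off its components.* For a term $u$ depending on $\varphi$, on $(\varphi,w:W)$, or on $(\varphi,g)$, let $u^*$ be its display evaluated at $\sigma$, at $(\sigma,\mathsf{tail}\,w)$, or at $\tau$, respectively. Suppose that $i(\varphi):Z$ and $e(\varphi,w):Y\,i$. The rules for display give $i^*:Z$ and $e^*:Y\,i^*$, and also
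$$(f\,i)^*=f\,i^*,\qquad(g\,i)^*=g\,i^*,\qquad(e[k/w])^*=e^*[k/w].$$
The last equation uses the computation rule $k^*=\mathsf{tail}\,k$.

The pairs $(i,e)$ are the terms of the discrete type
$$\Sigma\big(i:\square\,\Pi\varphi.Z\big).\ \square\,\Pi\varphi\,w.\,Y(\blacksquare i\,\varphi).$$
The operation $(i,e)\mapsto(i^*,e^*)$ is stable under discrete substitution, so it is an endofunction of this type. Iterating it from $(z,\mathsf{head})$ defines $(i_n,e_n)$ for a variable $n:\mathsf{Nat}$. We claim that
$$i_{n+1}=f\,i_n,\qquad e_n[k/w]=g\,i_n.$$
Both equations can be expressed by discrete equality types of boxed functions. They hold at $0$, and applying $*$ takes each equation at $n$ to the same equation at $n+1$. The claim follows by induction and reflection.

*The retraction.* Write $\triangle$ and $\blacktriangle$ for the mutually inverse introduction and elimination maps of $\triangle$. In the context of $Y_0$, specialise to
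$$Z=\triangle\mathsf{Nat},\qquad f\,x=\triangle(\blacktriangle x+1),\qquad Y x=\triangle\, Y_0(\blacktriangle x),\qquad z=\triangle0.$$
Then $i_n=\triangle n$, by induction. Consider the maps
$$
\begin{aligned}
\Pi n.Y_0\,n&\to\square W, & g_0&\mapsto\square\,k\big(\varphi,\lambda x.\triangle\, g_0(\blacktriangle x)\big),\\
\square W&\to\Pi n.Y_0\,n, & w&\mapsto\lambda n.\,\blacktriangle\, e_n(\varphi,\blacksquare w).
\end{aligned}
$$
By the claim, the second is a retraction of the first. If $r$ is the resulting idempotent of $\square W$, then
$$\Pi n.Y_0\,n\ \cong\ \Sigma(w:\square W).\,(r\,w=w).$$
The right-hand side has level $\ell$, which proves (2). ◁

**Example 4.4.** Interpret level $0$ by the hereditarily finite sets, and the higher levels by increasing Grothendieck universes containing $\mathbb N$. The resulting contextual extensional model violates (2), because $2^{\mathbb N}$ is infinite. So it is not the discrete mode of any model of dTT.

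**Corollary 4.5.** *Extend the discrete mode of dTT by the rules of extensional type theory, with $\mathsf{Nat}$ at level $0$. The result is conservative over extensional type theory, both for inhabitation of types and for equality of terms.*

*Proof.* The term model $E$ of extensional type theory satisfies Theorem 4.3. Interpreting dTT in the resulting model gives a morphism from its discrete syntax to $E$. By initiality of $E$, this is a retraction of the interpretation of $E$ in dTT. ◁

### 4.3 Realizability

Let $E$ be the extensional model of cubical assemblies over Kleene's first algebra, with a countable hierarchy of universes [Uem; SU, §3]. Its type $\mathsf{Nat}$ is constant on the usual assembly of natural numbers. It has a connected interval $\mathbb I$, and its cofibrant propositions are the locally decidable ones.

We use the following facts from [OP], [LOPS] and [SU, §3].

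- A *fibration* is a family equipped with a composition operation. This induces a filling operation: a partial section along a path, defined on a cofibrant proposition and at one endpoint, extends to a total section along the path.
- Fibrations are closed under $\Pi$, $\Sigma$ and identity types, and include $\mathbf 1$ and $\mathsf{Nat}$.
- There are fibrant univalent universes $V_\ell$, of level $\ell+1$, carrying fibrations $\mathsf{El}$. Every fibration of level $\ell$, with its composition operation, is obtained from $\mathsf{El}$ by substitution.

Classifying the generic instances of the type formers makes $V$ an inner model. The model $C(V)$ is the contextual form of the univalent model in cubical assemblies.

**Theorem 4.6.** *The model $C(V)$ is the discrete mode of a model of dTT in which $\lozenge\mathsf{SST}$ classifies uniform semi-simplicial types. It does not have $\omega$-limits, and not all of its Reedy semi-simplicial types are uniform.*

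*Proof.* We first show that $\mathsf{Sec}$ is a fibration over $\mathsf{Tow}_\ell$. Take a path $\Theta:\mathbb I\to\mathsf{Tow}_\ell$ and a filling problem for $\mathsf{Sec}$ along it. By recursion on $n:\mathsf{Nat}$, we construct compatible solutions $x_n:\Pi(i:\mathbb I).|\Theta_n(i)|$ of its truncations.

The case $n=0$ is trivial. Let $X^n(i)$ be the last entry of $\Theta_{n+1}(i)$. Its level is independent of $i$, because $\mathbb I$ is connected. Filling for $\mathsf{El}$ along the path $i\mapsto X^n(i)(x_n(i))$ then extends $x_n$ to $x_{n+1}$.

Evaluating the $x_n$ at the other endpoint gives the composition operation. Since $\mathsf{Sec}$ has level $\ell$, it is classified by a map $\mathsf{Tow}_\ell\to V_\ell$. So Theorem 4.2 applies.

Next, suppose the constant tower on $\mathsf{Nat}$ had an $\omega$-limit $L$. Each $\mathsf{res}^n:L\to\mathsf{Nat}$ is tracked by a program. Hence two vertices of $L$ with a common realizer determine the same sequence of numbers. Only countably many sequences can then occur, whereas a limit must produce all of them.

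For the last claim, let $K$ be the cubical assembly whose $m$-cubes are the functions from the vertices of the $m$-cube to $\{0,1\}$. A partial element of $K$ on a cofibrant proposition can be extended by giving the value $\epsilon$ to each vertex where it is undefined. This extension is natural and computable. It gives two fibrations $K_0$ and $K_1$ with underlying object $K$, and in $K_\epsilon$ composition over the false proposition returns the constant $\epsilon$.

Let $\chi:\mathbb N\to\{0,1\}$ be noncomputable, and let $A_n$ be the constant family $K_{\chi(n)}$. If this semi-simplicial type were uniform, we could evaluate $A_n$ on the all-zero boundary and compose over the false proposition, uniformly in $n$. This would compute $\chi$, a contradiction. ◁

## 5 Canonicity

We now include $\Sigma$, $\mathbf 1$ and $\mathsf{Nat}$ at both modes, and assume a countable hierarchy of Grothendieck universes containing $\mathbb N$. Let $(S,C)$ be the initial display structure, that is, the syntax of dTT⁺. By Proposition 2.4, it interprets all of dTT, including $\mathsf{SST}$.

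**Theorem 5.1.** *In dTT⁺, every closed term of type $\mathsf{Nat}$, at either mode, is definitionally equal to a unique numeral.*

*Proof.* Let $q:C^\bullet\to C$ be the gluing of $C$ along global sections [Coq, KHS]. A context of $C^\bullet$ is a context $\Gamma$ with a set of witnesses for each closed substitution $\gamma$ into it. A type of level $\ell$ is a type $A$ with an $\ell$-small set of witnesses for each witnessed $\gamma$ and each closed term of $A[\gamma]$. Terms and substitutions come with functions on witnesses.

Witnesses for $\Pi$, $\Sigma$ and $\mathbf 1$ are functions, pairs and a point. A witness for $X:U_\ell$ is an $\ell$-small family of sets on the closed terms of $X$. A witness for $t:\mathsf{Nat}$ is a number whose numeral equals $t$.

The morphism $q$ has $\omega$-limits. Given $(X,\bar L,\kappa)$, let $L$ have underlying type $\bar L$. Let a witness for a closed term $u$ of $\bar L[\gamma]$ be a dependent sequence of witnesses for the terms $\kappa^n(\gamma,u)$. These sequences form an $\ell$-small set, and $\mathsf{res}^n$ takes the $n$-th entry. This is stable under substitution. The bijection of Definition 3.1 exchanges a function into sequences with a sequence of functions.

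Theorem 3.2 gives a morphism of display structures $(S',C^\bullet)\to(S,C)$. By initiality it has a section. So every closed discrete term of $\mathsf{Nat}$ has a witness, and equals a numeral.

At the simplicial mode, $\lozenge$ preserves numerals and is injective on terms of $\mathsf{Nat}$ by (M4). The same conclusion follows there. Finally, distinct numerals are unequal in the display structure that Theorem 3.2 builds on the set model. ◁

## 6 Conclusion and Future Work

The semantics of dTT needs limits only for towers that can be described internally. For extensional models this condition is also necessary. Two questions remain open here.

**Intensional models.** We do not characterise the intensional models that occur as discrete modes. For the term model of Book HoTT, a positive answer would supply a closed type $\lozenge\mathsf{SST}$. That case is tied to the problem of defining semi-simplicial types in HoTT, which we do not address.

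**Computation.** Theorem 5.1 concerns dTT⁺, which has more operations and equations than the syntax printed in [KS]. We make no canonicity claim for that syntax, and we do not prove normalization or decidability of type checking for either theory.

## References

- **[ACKS]** D. Annenkov, P. Capriotti, N. Kraus, C. Sattler. Two-level type theory and applications. *Math. Structures Comput. Sci.* 33, 2023.
- **[Alt]** T. Altenkirch. Any colour you like, as long as it's UIP: Semi-simplicial types from weakenings and thinnings. arXiv:2610.29585, 2026.
- **[Coq]** T. Coquand. Canonicity and normalization for dependent type theory. *Theoret. Comput. Sci.* 777, 2019.
- **[HR]** H. Herbelin, R. Ramachandra. A parametricity-based formalization of semi-simplicial and semi-cubical sets. arXiv:2401.00512.
- **[Kel]** G. M. Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. *Bull. Austral. Math. Soc.* 22, 1980.
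- **[KHS]** A. Kaposi, S. Huber, C. Sattler. Gluing for type theory. FSCD 2019.
- **[KL]** K. Kapulkin, P. L. Lumsdaine. Homotopical inverse diagrams in categories with attributes. *J. Pure Appl. Algebra* 225, 2021.
- **[KS]** A. Kolomatskaia, M. Shulman. Displayed type theory and semi-simplicial types. *Math. Structures Comput. Sci.*, 2025. arXiv:2311.18781.
- **[LOPS]** D. Licata, I. Orton, A. Pitts, B. Spitters. Internal universes in models of homotopy type theory. FSCD 2018.
- **[Moe]** H. Moeneclaey. Parametricity and semi-cubical types. LICS 2021. arXiv:2105.08422.
- **[OP]** I. Orton, A. Pitts. Axioms for modelling cubical type theory in a topos. *Log. Methods Comput. Sci.* 14, 2018.
- **[Shu]** M. Shulman. Univalence for inverse diagrams and homotopy canonicity. *Math. Structures Comput. Sci.* 25, 2015.
- **[SU]** A. Swan, T. Uemura. On Church's thesis in cubical assemblies. *Math. Structures Comput. Sci.* 31, 2021. arXiv:1905.03014.
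- **[Uem]** T. Uemura. Cubical assemblies, a univalent and impredicative universe and a failure of propositional resizing. TYPES 2018.

## A Verifications for the Modal Structure

We prove Proposition 2.4. The construction is that of [KS, §§4.3.3–4.3.7 and §4.4.3], and we check that it needs only Definition 2.3.

### A.1 Flat contexts

Form $S_+$ by adjoining to $S$ a copy $\flat\Theta$ of each context $\Theta$ of $C$. Put
$$S_+(\flat\Theta,\flat\Theta')=C(\Theta,\Theta'),\qquad S_+(\flat\Theta,\Gamma)=C(\Theta,\lozenge\Gamma),\qquad S_+(\Gamma,\flat\Theta)=\varnothing.$$
The types and terms over $\flat\Theta$ are those over $\Theta$. Substitution along $\sigma:\Theta\to\lozenge\Gamma$ sends $A$ to $(\lozenge A)[\sigma]$, and likewise for terms. Since $\lozenge$ is a strict morphism, $S_+$ is a model. It will be the simplicial mode.

### A.2 Locks and keys

Let $\lozenge_+:S_+\to C$ be $\lozenge$ on $S$ and the identity on the copy of $C$. By construction and (M1),
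$$\flat\dashv\lozenge_+\dashv\Delta,\qquad\lozenge_+\flat=1=\lozenge_+\Delta.$$
These three functors are the locks of $\lozenge$, $\triangle$ and $\square$, respectively.

The nonidentity keys are the counit $\flat\lozenge_+\to1$, the unit $1\to\Delta\lozenge_+$, their composite, and the transpose $\flat\to\Delta$ of the identity. All are sent to identities by $\lozenge_+$. A map out of $\flat\Theta$, or into $\Delta\Theta$, is determined by its image under $\lozenge_+$. Hence all parallel composites of whiskered keys agree, and we have the required 2-functor.

The object $\flat1$ is subterminal, and its slice is the image of $\flat$. So this is a dTT context structure.

### A.3 Modal types and variables

For a type $A$ over $\flat\Theta$, let $\lozenge A$ be $A$ itself. The former $\square$ is given by (D2). Over contexts of $S$, modal extension, modal products and the former $\triangle$ are given by (M2)–(M4). Over flat contexts we use ordinary extension, ordinary products and the identity.

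The equations for $\lozenge$ in Definition 2.1 make these choices stable under maps $\flat\Theta\to\Gamma$. They also give the universal property of modal extension for such maps.

A variable annotated by $\lozenge$ or $\square$ is interpreted as an ordinary variable of type $\lozenge A$ or $\square A$. A variable annotated by $\triangle\lozenge$ or $\triangle\square$ is interpreted as a $\triangle$-variable of that type. The corresponding modal products are defined in the same way. Their universal properties follow by composing the bijections on terms.

### A.4 Display and coinductive types

Take telescopes to be finite lists. Locking $\Gamma$ by $\triangle\square$ gives $K=\Delta\lozenge_+\Gamma$. This context lies in $S$ and satisfies $DK=K$.

For a telescope $\Upsilon$ over $K$, equations (2.2) give $D(K.\Upsilon)=K.\Upsilon^D$, where $\Upsilon^D$ is the décalage of [KS, §2.4]. The map $\rho$ is the 'evens' substitution.

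For a type or term over $K.\Upsilon$, take its display in $S$ and substitute along the key $\Gamma\to K$. This is natural in $\Gamma$, because the key is natural and $D\Delta=\Delta$. Since $d$ is a morphism of modal models, it respects substitution, variables, universes, and ordinary and modal products. We therefore have type display. When telescopes are lists, type display extends uniquely to complete display [KS, §4.4.3].

Finally, the evens–odds isomorphism identifies a partial substitution into $\Phi^d$ with a map into $K.\Phi^D$ having prescribed composite with $\rho$. The premises of [KS, §3.3] are thus our signatures and coalgebras over $\lozenge_+\Gamma$. Substituting the data of (D3) along the key gives the required types, terms and equations. ◁
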